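\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathbb G}
\renewcommand{\P}{\mathbb P}
\newcommand{\sK}{\mathcal K}
\newcommand{\sO}{\mathcal O}
\newcommand{\sV}{\mathcal V}
\newcommand{\sW}{\mathcal W}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}
\newcommand{\TZ}{\mathrm{Tz}}
\newcommand{\TCH}{\mathrm{TCH}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[The range of the additive moving lemma]{The range of the moving lemma for additive higher Chow groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

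\begin{abstract}
The moving lemma for additive higher Chow groups is due to Krishna and Park for smooth projective varieties and to Kai for smooth affine varieties. We determine its range for smooth quasi-projective varieties: it holds in codimension $q$ on all such varieties of dimension $d$ if and only if $q\le 1$ or $q\ge d$. In particular, it holds on every smooth quasi-projective surface and fails on a threefold.

If the variety is proper over an affine space, we prove the lemma whenever $q$ exceeds the dimensions of the fibers. An example in characteristic two shows that this condition cannot be dropped.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Before algebraic cycles can be intersected or pulled back, they have to be put in general position. Chow \cite{Chow} showed that this can be done modulo rational equivalence. Bloch \cite{Bl1,Bl2} did the same for the higher Chow groups of every smooth quasi-projective variety (see also \cite{Le}). The goal of this paper is to decide how much of this remains true for additive higher Chow groups.

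These groups go back to Bloch--Esnault \cite{BE} and R\"ulling \cite{R} for zero-cycles, and to Park \cite{P} and Krishna--Levine \cite{KL} in general. They are the homology groups $\TCH^q(X,n;m)$ of a complex of cycles that satisfy a modulus condition. Let $\sW$ be a finite collection of locally closed subsets of $X$. The moving lemma is the assertion that the inclusion
\begin{equation}\label{eqn:ML}
\TZ^q_{\sW}(X,\bullet;m)\hookrightarrow \TZ^q(X,\bullet;m)
\end{equation}
of the cycles in good position with respect to $\sW$ is a quasi-isomorphism.

Krishna and Park \cite[Theorem~4.1]{KP1} proved this for all $q$ when $X$ is smooth and projective. They also observed that the classical homotopy destroys the modulus condition already on $\A^1$. Kai \cite{Kai} overcame this by multiplying the homotopy by a power of the equation of the modulus. He proved the lemma for smooth affine $X$, and a Nisnevich local version for the cycles with modulus of Binda and Saito \cite{BS}. For the latter cycles, projective schemes with a very ample modulus are treated in \cite{KP3}. These results leave \eqref{eqn:ML} open for a general smooth quasi-projective variety, even in dimension two.

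We now describe our results and the plan of the paper. The main result is the combination of Theorems~\ref{thm:ML} and \ref{thm:fail}:

\smallskip
\emph{Fix a perfect field and integers $m\ge1$ and $d,q\ge0$. The map \eqref{eqn:ML} is a quasi-isomorphism for every smooth quasi-projective variety $X$ of dimension $d$ and every $\sW$ if and only if $q\le1$ or $q\ge d$.}
\smallskip

\noindent
The case $q\le1$ is immediate, and most of the work lies in the case $q\ge d$. Theorem~\ref{thm:ML} also gives the lemma when $X$ is proper over an affine space with fibers of dimension less than $q$. For finite fibers this is Kai's affine theorem. Theorem~\ref{thm:fail2} shows that in characteristic two the bound on the fibers cannot be dropped.

The starting point, in Section~\ref{sec:AHCG}, is that a cycle has modulus exactly when its closure avoids a certain copy of $X$ in a singular partial compactification of the ambient space. For $q>d$, a general cycle of codimension $q$ does so. For $q=d$, one expects finitely many points of intersection, and these have to be removed.

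After the preliminaries of Section~\ref{sec:prelim}, we construct a homotopy variety in Section~\ref{sec:HV} as a complete intersection, in two steps. The first equations cut out a family of curves in $X$ which are in general affine. The other equations can then be taken in a line bundle that comes from a compactification of the cycle being moved. They outnumber the dimension of that cycle, and this is what removes the unwanted points. The moving lemma is deduced in Section~\ref{sec:proof} and applied in Section~\ref{sec:CF}. The counterexamples are in Section~\ref{sec:examples}.

The induction on the excess of an intersection is that of Chow, Bloch and Levine. The use of hypersurfaces of large degree follows Friedlander and Lawson \cite{FL}. Moving along relative curves goes back to Quillen \cite{Q}, and multiplication by powers of $t$ is Kai's device.

Our positive results are for the modulus condition called $M_{sum}$ in \cite{KP1}, which is the one used in \cite{BS,Kai,R}. We do not prove them for the condition $M_{ssup}$ of \cite{KP1}. The counterexamples apply to both.

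Throughout, $k$ is a perfect field and $m\ge1$ is fixed. Schemes are separated and of finite type over their base field, and varieties are integral. A set of negative dimension is empty.

\section{Additive higher Chow groups}\label{sec:AHCG}

In this section the base field may be arbitrary. We put $\square=\A^1$ and $B_{n+1}=\G_m\times\square^n$, with coordinates $(t,y_1,\dots,y_n)$. A \emph{face} of $B_{n+1}$ is obtained by setting some of the $y_i$ equal to $0$ or $1$. The substitution $y\mapsto 1/(1-y)$ identifies the cube of \cite{KP1} with ours.

\subsection{The modulus condition}

\begin{defn}
A closed subset $S\subset X\times B_{n+1}$ \emph{has modulus} if
\[
(m+1)\{t=0\}\le \sum_{i=1}^n\{y_i=\infty\}
\]
on the normalization of the closure in $X\times(\P^1)^{n+1}$ of each irreducible component of $S$. For $n=0$ this says that the closure misses $\{t=0\}$.
\end{defn}

Let $A_n\subset k[t,y_1,\dots,y_n]$ be the subalgebra generated by $t$ and the monomials $t^{m+1}\prod_{i\in I}y_i$, for $I\subset\{1,\dots,n\}$. Let $o\in\Spec A_n$ be the point at which all these generators vanish. Then $B_{n+1}$ is the open subset $\{t\ne0\}$ of $\Spec A_n$.

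\begin{lem}\label{lem:mod}
A closed subset $S\subset X\times B_{n+1}$ has modulus if and only if its closure in $X\times\Spec A_n$ is disjoint from $X\times\{o\}$.
\end{lem}

\begin{proof}
We may assume that $S$ is irreducible. Its closure meets $X\times\{o\}$ if and only if some valuation $v$ of $k(S)/k$ has a center on $X$ and is positive on all the generators of $A_n$. The latter condition reads
\[
(m+1)v(t)>\sum_i\max\{0,-v(y_i)\}.
\]
The valuations with a center on $X$ are those with a center on the normalization in the definition. The displayed inequality says that $v$ is negative on the Cartier divisor $\sum_i\{y_i=\infty\}-(m+1)\{t=0\}$. On a normal variety such a valuation exists if and only if this divisor is not effective.
\end{proof}

Consequently, having modulus passes to closed subsets, which is the containment lemma of \cite{KP1}. It also passes to inverse images under morphisms $X'\to X$ and to images under proper morphisms $X\to X'$.

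The face inclusions, the projections, and the maps $\mu_i$ that replace $(y_i,y_{i+1})$ by $y_iy_{i+1}$ extend to morphisms between the schemes $\Spec A_n$ which preserve $o$. So inverse images under these maps have modulus too. The face inclusions extend to closed immersions.

\subsection{Additive cycle complex}

Let $X$ be a variety of dimension $d$. The group $\un\TZ^q(X,n;m)$ of \emph{admissible} cycles is free abelian on the closed subvarieties $Z\subset X\times B_n$ of codimension $q$ that have modulus and satisfy
\[
\dim(Z\cap(X\times F))\le d+\dim F-q
\]
for all faces $F$. Intersection with $\{y_i=\epsilon\}$ gives face maps $\partial_i^\epsilon$, and we put $\partial=\sum_i(-1)^i(\partial^0_i-\partial^1_i)$. The quotient by the degenerate cycles is the complex $\TZ^q(X,\bullet;m)$, with homology $\TCH^q(X,n;m)$.

Let $\sW$ be a finite collection of locally closed subsets of $X$. We always replace its members by their irreducible components.

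\begin{defn}
Let $e\ge0$. A closed subset $S\subset X\times B_n$ has \emph{excess at most $e$} if
\[
\dim(S\cap(W\times F))\le\dim W+\dim F-q+e
\]
for all $W\in\sW$ and all faces $F$. The admissible cycles whose support has excess at most $e$ form a subgroup $\un\TZ^q_{\sW,e}(X,n;m)$. These subgroups define a subcomplex $\TZ^q_{\sW,e}(X,\bullet;m)$.
\end{defn}

For $e=0$ this is the complex $\TZ^q_\sW(X,\bullet;m)$ of \eqref{eqn:ML}, whose homology we denote by $\TCH^q_\sW(X,n;m)$. For $e\ge q$ it is the whole complex.

\section{Preliminaries for the moving lemma}\label{sec:prelim}

This section and the next two prove the following theorem.

\begin{thm}\label{thm:ML}
Let $X$ be a smooth quasi-projective variety over $k$, and let $\sW$ be a finite collection of locally closed subsets of $X$. The inclusion
\[
\TZ^q_{\sW}(X,\bullet;m)\hookrightarrow \TZ^q(X,\bullet;m)
\]
is a quasi-isomorphism in each of the following cases:
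\begin{enumerate}
\item $q\le1$;
\item $q\ge\dim X$;
\item there is a proper morphism from $X$ to an affine space whose fibers all have dimension less than $q$.
\end{enumerate}
\end{thm}

We need three lemmas. The first is the usual normalization of cubical cycles (cf.\ \cite[\S11]{KP1}, \cite[\S3]{KP2}).

\begin{lem}\label{lem:norm}
Let $e\ge1$. Every homology class of $\TZ^q_{\sW,e}/\TZ^q_{\sW,e-1}$ is represented by an admissible cycle $Z$ of excess at most $e$ such that each cycle $\partial^\epsilon_iZ$ has excess at most $e-1$.
\end{lem}

\begin{proof}
Put $Q=\un\TZ^q_{\sW,e}/\un\TZ^q_{\sW,e-1}$. The complex in question is the nondegenerate complex of this cubical group. It is isomorphic to the subcomplex $Q^0=\bigcap_i\ker\partial^0_i$ (see \cite[\S1.1]{KL}).

The map $\mu_i$ sends each face flatly onto a face. Hence $\mu_i^*$ preserves admissibility and the bounds on the excess, and it acts on $Q$. It preserves $Q^0$, because every face $\partial_j^0\mu_i^*Z$ is a pull-back of a face $\partial^0_{j'}Z$. The operators $\partial^1_i$ and $\mu_i^*$ come from the unit and the multiplication of the monoid $\A^1$. They therefore make $Q^0$ an augmented simplicial abelian group. By the simplicial normalization theorem, each homology class has a representative in $Q^0$ that is killed by all the $\partial_i^1$.
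\end{proof}

\begin{lem}\label{lem:count}
Let $k$ be infinite, $V$ a finite-dimensional vector space, and $T$ a constructible subset of a scheme. Let $Y\subset V\times T$ be a constructible subset whose fibers over $T(\ov k)$ have codimension at least $c$ in $V$. Then for general $f\in V$, the fiber $Y_f\subset T$ has dimension at most $\dim T-c$.
\end{lem}

\begin{proof}
This holds because $\dim Y\le \dim V+\dim T-c$.
\end{proof}

The closure of an admissible cycle can meet the faces badly at infinity. The third lemma repairs this by changing the compactification. We write $\alpha=(i,\epsilon)$ for an element of $\{1,\dots,n\}\times\{0,1\}$.

\begin{lem}\label{lem:comp}
Let $X$ be open in a projective variety $\ov X$. Let $S\subset X\times B_{n+1}$ be the reduced support of an admissible cycle of dimension $\delta$, and let $D_\alpha\subset S$ be the Cartier divisor $\{y_i=\epsilon\}$. Then $S$ is open and dense in a reduced projective scheme $\wt S$ such that $S\to X$ extends to $\wt S\to\ov X$, and the scheme-theoretic closures $\wt D_\alpha$ satisfy
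\[
\dim\bigcap_{\alpha\in I}\wt D_\alpha\le\delta-|I|
\]
for every set $I$ of indices.
\end{lem}

\begin{proof}
Take the closure of $S$ in $\ov X\times(\P^1)^{n+1}$ and blow up the complement of $S$. Call the result $\ov S$. Cover it by finitely many affine open sets $U$ on which $\ov S\setminus S$ has an equation $\beta$ and each $\{y_i=\epsilon\}$ has an equation $\eta_\alpha$.

For a set $J$ of indices put $D_J=\bigcap_{\alpha\in J}D_\alpha$. Admissibility gives $\dim D_J\le\delta-|J|$. If $f\in\sO(U)$ vanishes on $D_J$, then
\begin{equation}\label{eqn:null}
f^a\beta^b\in(\eta_\alpha:\alpha\in J)
\end{equation}
for some $a,b$. Choose $h$ larger than all the exponents $b$ needed for finite sets of generators $f$, over all $U$ and $J$.

Let $\wt S$ be the closure of $S$ in the fiber product of the blow-ups of $\ov S$ along the ideals $(\eta_\alpha,\beta^h)$. Over $U$ it is the closure of the graph of the $\P^1$-valued functions $w_\alpha=\eta_\alpha/\beta^h$.

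Let $z\in\wt S\setminus S$ and $J=\{\alpha:w_\alpha(z)\neq\infty\}$. Near $z$ we have $\eta_\alpha=\beta^hw_\alpha$ for $\alpha\in J$, and $\beta$ is not a zero divisor. So \eqref{eqn:null} gives $f^a\in(\beta^{h-b})$, and $f(z)=0$. Thus $z$ lies over $\ov{D_J}\setminus S$, which has dimension less than $\delta-|J|$.

If $z\in\wt D_\alpha$ for all $\alpha\in I$, then $w_\alpha(z)=0$ for these $\alpha$. So $I\subset J$, and only the $|J|-|I|$ coordinates indexed by $J\setminus I$ are free. Such points therefore form a set of dimension less than $\delta-|I|$. Inside $S$ the bound is admissibility.
\end{proof}

\section{The homotopy variety}\label{sec:HV}

\subsection{Set-up}\label{sub:setup}
In this section $k$ is infinite, and $X$ is a smooth, geometrically integral, quasi-projective variety of dimension $d$ which is not projective. We fix an integer $c$ with $0\le c<d$ and $c<q$, and assume one of the following:
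\begin{enumerate}
\item[(A)] $c=d-1$;
\item[(B)] there is a proper morphism $X\to\A^a$ with fibers of dimension at most $c$.
\end{enumerate}
Choose a projective variety $\ov X\subset\P^N$ containing $X$ as the complement of an effective Cartier divisor $E$. Note that $E\ne\emptyset$.

Put $B=B_{n+1}$ and $B'=B_{n+2}$, and regard $B$ as the face $\{y_{n+1}=0\}$ of $B'$. For $\alpha=(i,\epsilon)$ with $i\le n$, let $F_\alpha\subset B'$ be the face $\{y_i=\epsilon\}$. From now on $F$ denotes a face of $B'$, and $W$ a member of $\sW\cup\{X\}$.

Let $Z\neq0$ be an admissible cycle of codimension $q$ on $X\times B$, with reduced support $S$. Put
\[
\delta=\dim S=d+n+1-q,\qquad r=d+n+1-c .
\]
Then $r>n$, and the assumption $c<q$ says that
\begin{equation}\label{eqn:key}
r>\delta .
\end{equation}
Choose a finite set $P$ of closed points of $S$ that meets every irreducible component of every $S\cap(W\times F)$. Choose $\wt S$ as in Lemma~\ref{lem:comp}, and denote the projections by $x:\wt S\to\ov X$ and $b:S\to B$. Put
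\[
M=\wt S\times\Spec A_{n+1}\ \supset\ M'=\wt S\times B',
\]
and define
\[
\sigma:S\to M'\times X,\qquad z\mapsto(z,b(z),x(z)).
\]
This is a closed immersion, since its composite with the projection to $B'\times X$ is one. Let $G\subset M'$ be the graph of $b$. It is locally closed.

Finally, for $(z,b')\in M'$ let $I(z,b')=\{\alpha: z\in\wt D_\alpha,\ b'\in F_\alpha\}$. Let $T(I,F,W)$ be the set of points $(z,b',x')\in\wt S\times F\times W$ with $I(z,b')=I$. By Lemma~\ref{lem:comp},
\begin{equation}\label{eqn:T}
\dim T(I,F,W)\le\delta-|I|+\dim F+\dim W .
\end{equation}

The homotopy variety will be cut out of $M\times X$ by $c+r=d+n+1$ equations vanishing on $\sigma(S)$.

\subsection{A family of affine subvarieties}

\begin{prop}\label{prop:family}
There are sections $\psi_1,\dots,\psi_c$ of a line bundle on $M\times X$, vanishing on $\sigma(S)$, whose zero scheme $C$ has the properties below. Here $M^\circ$ is the largest open subset of $M$ over which $C\to M$ is affine, and $\Lambda$ is the set of points of $C\setminus\sigma(S)$ that lie over $G\setminus M^\circ$.
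\begin{enumerate}
\item For each affine open $U\subset M$, there is a proper $U$-morphism $C_U\to U\times\A^\nu$ for some $\nu$.
\item For $z\in P$, the point $\sigma(z)$ lies over $M^\circ$, and the differentials of the $\psi_j$ along $X$ are independent at $\sigma(z)$.
\item $\dim((T\cap C)\setminus\sigma(S))\le\dim T-c$ for each $T=T(I,F,W)$.
\item $\dim(\Lambda\cap(\wt S\times F\times W))\le\dim W+\dim F-q$ for all $F$ and $W$.
\end{enumerate}
\end{prop}

\begin{proof}
In case (A) put $a=0$. Fix $\ell>\dim M+a+2$. Let $\ov G$ be the closure of $G$ in $M$, and write $x$ also for the map $M\to\ov X$. Put
\[
\sV=\ker\bigl(H^0(\P^N,\sO(\ell))\otimes\sO_M\to x^*\sO(\ell)|_{\ov G}\bigr).
\]
Choose a finite-dimensional space $\Psi$ of global sections generating a twist of $\sV$ by a line bundle. Its elements are sections of a line bundle on $M\times\P^N$. At a point $u\in M(\ov k)$ they span all forms of degree $\ell$ if $u\notin\ov G$, and all forms vanishing at $x(u)$ if $u\in\ov G$.

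We take $(\psi_1,\dots,\psi_c)\in\Psi^c$ general. The base locus of $\Psi$ is the closure of $\sigma(S)$, which meets $M'\times X$ exactly in $\sigma(S)$. So (3) follows from Lemma~\ref{lem:count}. The independence of the differentials in (2) is clear.

\smallskip\noindent
{\bf Claim.} \emph{Let $Y\subset\P^N_{\ov k}$ be $E$ in case \textup{(A)}, or any geometric fiber of $X\to\A^a$ in case \textup{(B)}. For every $u\in M(\ov k)$, the forms $\psi_j(u)$ have only finitely many common zeros on $Y$.}
\smallskip

We argue as in \cite{FL}. Fix $u$ and $Y$, and note that $\dim Y\le c$. If there are infinitely many common zeros, then some $\psi_j(u)$ vanishes on a positive-dimensional component of $Y\cap\{\psi_1(u)=\dots=\psi_{j-1}(u)=0\}$. Any $\ell+1$ distinct points impose independent conditions on forms of degree $\ell$. So this happens in codimension at least $\ell$ in $\Psi^c$. The pairs $(u,Y)$ are parametrized by $M\times\A^a$, and Lemma~\ref{lem:count} proves the Claim.

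In case (B), the Claim shows that the proper morphism $C\to M\times\A^a$ is finite. Then $M^\circ=M$ and $\Lambda=\emptyset$, and the proof is complete. We now assume (A).

To prove (1) we use an argument of Zariski \cite{Z}. Let $\ov C$ be the scheme-theoretic closure of $C_U$ in $U\times\ov X$. The pull-back $E'$ of $E$ is an effective Cartier divisor on $\ov C$. It is finite over $U$ by the Claim, hence affine. Therefore the maps
\[
H^1(\ov C,\sO((j-1)E'))\to H^1(\ov C,\sO(jE'))
\]
are surjective. These are finite modules over a noetherian ring, so the maps are bijective for large $j$. For such $j$, all sections of $\sO(jE')|_{E'}$ lift to $\ov C$, and $\sO(jE')$ is globally generated. We obtain a proper $U$-morphism $\varphi:\ov C\to U\times\P^\nu$ with $\varphi^{-1}(U\times\A^\nu)=C_U$. This proves (1).

Call $u\in M(\ov k)$ \emph{good} if the forms $\psi_j(u)$ cut out an irreducible curve in $\ov X$. This curve meets $E$, because $\dim E=d-1=c$, and it is not contained in $E$. So $\varphi$ is not constant on it. By properness, $\varphi$ is finite over a neighborhood of $u$. Hence good points lie in $M^\circ$.

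The forms of degree $\ell$ vanishing at one or two given points define an immersion of the complement of those points. By Bertini's irreducibility theorem \cite[Th\'eor\`eme~6.3]{J}, $d-1$ general such forms cut out an irreducible curve in $\ov X$. Here the given points cannot be isolated, since every component has dimension at least one. With one point, this completes the proof of (2).

For (4), consider the pairs $(z,x')\in(S\cap(X\times F))\times W$ with $x'\ne x(z)$. They form a set of dimension at most $d+\dim F-q+\dim W$. Fix such a pair and put $u=(z,b(z))$. The condition $(u,x')\in C$ defines a linear subspace of codimension $d-1$ in $\Psi^c$. By Bertini's theorem with two points, $u$ is good for a general member of this subspace. So the condition that $(u,x')\in C$ and $u$ is not good has codimension at least $d$. Lemma~\ref{lem:count} now gives (4).
\end{proof}

\subsection{The remaining equations}

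Put $C'=C\cap(M'\times X)$ and $C_o=C\cap(\wt S\times\{o\}\times X)$. Let $\Sigma_\alpha$ be the closed subscheme $C'\cap(\wt D_\alpha\times F_\alpha\times X)$ of $C'$.

\begin{prop}\label{prop:equations}
There are a line bundle $L$ on $\wt S$ and sections $f_1,\dots,f_r$ of its pull-back to $C$, with zero scheme $H\subset C$, such that:
\begin{enumerate}
\item $H\cap C_o=\emptyset$.
\item All $f_j$ vanish on $\sigma(S)$. For $i\le n$, $f_i$ vanishes on $\Sigma_{(i,0)}$ and on $\Sigma_{(i,1)}$.
\item For $z\in P$, the $f_j$ have independent differentials at $\sigma(z)$ on the scheme $C\cap(\{z\}\times B\times X)$, which is smooth of dimension $r$ there.
\item For all $F$ and $W$,
\[
\dim\bigl((H\setminus\sigma(S))\cap(\wt S\times F\times W)\bigr)\le\dim W+\dim F-q .
\]
\end{enumerate}
\end{prop}

\begin{proof}
For an open set $U\subset\wt S$, write $C_U$ and $C'_U$ for its inverse images. Let $\sK(U)$ be the module of pairs $(f,g)\in\sO(C_U)\oplus\sO(U)$ such that
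\[
f=0\ \text{ on }\sigma(S\cap U),\qquad f=g\ \text{ on }C_o\cap C_U .
\]
For $j\le n$, let $\sK_j\subset\sK$ be defined by the vanishing of $f$ on $\Sigma_{(j,0)}$ and $\Sigma_{(j,1)}$. For $n<j\le r$, put $\sK_j=\sK$. These sheaves are kernels of maps of quasi-coherent sheaves on $\wt S$, so they are quasi-coherent. We show that they have enough local sections.

\smallskip\noindent
{\bf Claim (1).} \emph{If $z\in\wt S$ lies on neither $\wt D_{(j,0)}$ nor $\wt D_{(j,1)}$, or if $j>n$, then $\sK_j$ has a section $(f,1)$ near $z$.}
\smallskip

Near such a point $\sK_j=\sK$. Let $U$ be an affine neighborhood of $z$. Proposition~\ref{prop:family}(1) gives a proper morphism from $C_U$ to the affine scheme $U\times\Spec A_{n+1}\times\A^\nu$. Since $S$ has modulus, Lemma~\ref{lem:mod} shows that the closure of $\sigma(S\cap U)$ in $C_U$ has no point over $o$. Its image in the affine scheme is closed and disjoint from the fiber over $o$. Hence some function vanishes on this image and equals $1$ on that fiber. Its pull-back is the required $f$.

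For the next two claims we make two remarks about an affine open $U\subset\wt S$.

First, the functions on $C'_U$ that vanish on $\sigma(S\cap U)$ generate the ideal sheaf of $\sigma(S)$ at every point not lying over $G\setminus M^\circ$. Over $M^\circ$ this holds because $C\to M$ is affine there, and the direct image of the ideal sheaf is globally generated on the affine scheme $U\times B'$. At a point not over $G$ it holds because the image of $\sigma(S\cap U)$ in $U\times B'\times\A^\nu$ is closed and lies over $G$.

Second, if $f$ is such a function and $h$ is large, then $t^hf$ extends to a function on $C_U$ vanishing on $C_o\cap C_U$. So $(t^hf,0)\in\sK(U)$.

\smallskip\noindent
{\bf Claim (2).} \emph{Let $p=(z,b',x')$ be a point of $C'\setminus(\sigma(S)\cup\Lambda)$. If neither $(j,0)$ nor $(j,1)$ belongs to $I(z,b')$, then $\sK_j$ has a section near $z$ with $f(p)\ne0$.}
\smallskip

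By the first remark, some function on $C'_U$ vanishes on $\sigma(S\cap U)$ and not at $p$. If $j\le n$, multiply it by a function on $U\times B'$ that vanishes on both subschemes $\wt D_{(j,\epsilon)}\times F_{(j,\epsilon)}$ and not at $(z,b')$. Then apply the second remark.

\smallskip\noindent
{\bf Claim (3).} \emph{For $z\in P$, there are sections of $\sK_1,\dots,\sK_r$ near $z$ that satisfy \textup{(3)} at $z$.}
\smallskip

By Proposition~\ref{prop:family}(2), the scheme $C\cap(\{z\}\times B\times X)$ is smooth over $\{z\}\times B$ at $\sigma(z)$, and has dimension $r$ there. Let $y_i^S$ be the function $y_i$ on $S$, viewed as a function of the first factor. For $i\le n$, the functions $t^h(y_i-y_i^S)$ give sections of $\sK_i$ with independent differentials. By the two remarks, the differentials of sections of $\sK$ span the cotangent space at $\sigma(z)$. So $r-n$ of them complete a basis.

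\smallskip
Each $\sK_j$ is the union of its coherent subsheaves, and $\wt S$ and $C'$ are noetherian. So the three claims remain true for suitable coherent subsheaves $\sK'_j$. Choose $L$ such that all $\sK'_j\otimes L$ are globally generated, and take general sections
\[
(f_j,g_j)\in H^0(\wt S,\sK'_j\otimes L).
\]
Then (2) holds by definition, and (3) follows from Claim (3).

For (1), consider the points of $\wt S$ that lie on $\wt D_\alpha$ exactly for $\alpha\in I$. They form a set of dimension at most $\delta-|I|$. By Claim (1), at each of them at least $r-|I|$ of the linear conditions $g_j=0$ are nontrivial. By \eqref{eqn:key} and Lemma~\ref{lem:count}, the $g_j$ have no common zero on $\wt S$. Since $f_j=g_j$ on $C_o$, this proves (1).

For (4), the points of $\Lambda$ are covered by Proposition~\ref{prop:family}(4). Let $T=T(I,F,W)$. At each point of $(T\cap C)\setminus(\sigma(S)\cup\Lambda)$, at least $r-|I|$ of the conditions $f_j=0$ are nontrivial, by Claim (2). By \eqref{eqn:T}, Proposition~\ref{prop:family}(3) and Lemma~\ref{lem:count}, $H$ meets this set in dimension at most
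\[
(\delta-|I|+\dim F+\dim W)-c-(r-|I|)=\dim W+\dim F-q .\qedhere
\]
\end{proof}

\section{Moving lemma for quasi-projective varieties}\label{sec:proof}

\subsection{Boundary of the homotopy}

\begin{prop}\label{prop:homotopy}
In the situation of \S\ref{sub:setup}, let $e\ge1$. Suppose that $Z$ has excess at most $e$ and that each $\partial_i^\epsilon Z$ has excess at most $e-1$. Then there is $Z'\in\un\TZ^q_{\sW,e}(X,n+2;m)$ with
\[
\partial Z'\equiv\pm Z\pmod{\un\TZ^q_{\sW,e-1}(X,n+1;m)} .
\]
\end{prop}

\begin{proof}
A section of a line bundle defines an intersection operator from the Chow groups of a scheme to those of its zero scheme. These operators commute with each other, with proper push-forward, and with restriction to open sets \cite[Chapter~2]{F}.

Let $\wt Z$ be the closure of the cycle $Z$ in $\wt S$, and put $H'=H\cap C'$. Define
\[
\Gamma=f_r\cdots f_1\cdot\psi_c\cdots\psi_1\cdot[\wt Z\times B'\times X]\ \in\ \mathrm{CH}_{\delta+1}(H').
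\]
By Proposition~\ref{prop:equations}(4) with $W=X$ and the admissibility of $Z$,
\begin{equation}\label{eqn:faces}
\dim\bigl(H'\cap(\wt S\times F\times X)\bigr)\le d+\dim F-q
\end{equation}
for every face $F$. In particular $\dim H'\le\delta+1$, and $H'$ meets each face of codimension one in dimension at most $\delta$. Hence $\Gamma$ and its faces $\partial_i^\epsilon\Gamma$ are well-defined cycles. For the same reason, the identities of classes below are identities of cycles.

Let $\pi:\wt S\times B'\times X\to X\times B'$ be the projection, which is proper, and put $Z'=\pi_*\Gamma$. The image of $H$ in $X\times\Spec A_{n+1}$ is closed. It misses $X\times\{o\}$ by Proposition~\ref{prop:equations}(1). So $Z'$ has modulus by Lemma~\ref{lem:mod}, and it is admissible by \eqref{eqn:faces}. It has excess at most $e$ by Proposition~\ref{prop:equations}(4), since $S$ does.

By the same estimate, points outside $\sigma(S)$ never contribute a positive excess to the cycles $\partial_i^\epsilon Z'=\pi_*\partial_i^\epsilon\Gamma$. So we only need to study the faces of $\Gamma$ along $\sigma(S)$.

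Let $S^\circ\subset S$ be an open set containing $P$ over which the independence assertions of Propositions~\ref{prop:family}(2) and \ref{prop:equations}(3) hold. By the choice of $P$, the closed set $S\setminus S^\circ$ has excess at most $e-1$.

\smallskip\noindent
\emph{Case 1: the face $y_{n+1}=1$.} It is disjoint from $\sigma(S)$, so $\partial^1_{n+1}Z'$ has excess at most $0$.

\smallskip\noindent
\emph{Case 2: the face $y_{n+1}=0$.} The projection $S\times B\times X\to S$ is smooth of relative dimension $c+r$, with section $\sigma$. The $\psi_j$ and local lifts of the $f_j$ vanish on this section and have independent relative differentials along $\sigma(S^\circ)$. So near $\sigma(S^\circ)$ they form a regular sequence defining the section, also after restriction to any component of $S$. Thus the support of $\partial^0_{n+1}\Gamma-\sigma_*Z$ is disjoint from $\sigma(S^\circ)$. It follows that $\partial^0_{n+1}Z'-Z$ has excess at most $e-1$.

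\smallskip\noindent
\emph{Case 3: a face $y_i=\epsilon$ with $i\le n$.} Let $z\in S^\circ$ with $y^S_i(z)=\epsilon$. Since $f_i$ vanishes on $\Sigma_{(i,\epsilon)}$, near $\sigma(z)$ we can write
\[
f_i=(y^S_i-\epsilon)\,u+(y_i-\epsilon)\,u'
\]
with regular functions $u,u'$ on $C'$. On the fiber over $z$ we have $f_i=(y_i-\epsilon)u'$. Its differential at $\sigma(z)$ is nonzero, so $u'$ is a unit at $\sigma(z)$. Restricting to $\sigma(S)$ gives $(y_i^S-\epsilon)(u+u')=0$. As $y_i^S-\epsilon$ is not a zero divisor on $S$, we get $u=-u'$ on $\sigma(S)$. Hence $u$ is also a unit at $\sigma(z)$.

On the face $y_i=\epsilon$, near $\sigma(z)$, intersecting with $f_i$ is therefore the same as intersecting with $y_i^S-\epsilon$. We commute this operator past the others. It follows that, near $\sigma(z)$, the cycle $\partial_i^\epsilon\Gamma$ is obtained from $[\partial_i^\epsilon Z\times F_{(i,\epsilon)}\times X]$ by intersecting with the $\psi_j$ and with the $f_j$ for $j\ne i$. Consequently
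\[
|\partial_i^\epsilon\Gamma|\cap\sigma(S)\subset\sigma\bigl(|\partial_i^\epsilon Z|\cup(S\setminus S^\circ)\bigr).
\]
By the hypothesis on $\partial_i^\epsilon Z$, the cycle $\partial_i^\epsilon Z'$ has excess at most $e-1$.

\smallskip
Summing over the faces proves the proposition.
\end{proof}

\subsection{Proof of the moving lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ML}]
The closure in $\Spec A_n$ of every face contains $o$. By Lemma~\ref{lem:mod}, no admissible cycle contains a set $W\times F$. This set is irreducible, so the two complexes are equal when $q\le1$.

Now assume (2) or (3). If $X$ is projective, the assertion holds for all $q$ by \cite[Theorem~4.1]{KP1}. So assume that $X$ is not projective. Replacing $k$ by its algebraic closure in $k(X)$ does not change the complexes, and makes $X$ geometrically integral. In case (2), condition (A) holds with $c=d-1<q$. In case (3), condition (B) holds with $c=\min\{q,d\}-1$.

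It suffices to show that $\TZ^q_{\sW,e}/\TZ^q_{\sW,e-1}$ is acyclic for each $e\ge1$. If $k$ is infinite, this follows from Lemma~\ref{lem:norm} and Proposition~\ref{prop:homotopy}.

If $k$ is finite, let $l$ be a prime. A homology class vanishes over the infinite pro-$l$ extension of $k$, hence over an extension of degree $l^j$ for some $j$. Pull-back followed by push-forward along this extension is multiplication by $l^j$. So the class is killed by a power of $l$. Using two different primes, we see that it is zero.
\end{proof}

\begin{cor}
On a smooth quasi-projective variety of dimension at most two, the moving lemma holds in every codimension. \qed
\end{cor}

\section{Application to contravariant functoriality}\label{sec:CF}

As in \cite[\S7]{KP1}, Theorem~\ref{thm:ML} allows one to pull back classes by pulling back actual cycles.

\begin{cor}
Let $f:X\to Y$ be a morphism of quasi-projective varieties. Suppose that $Y$ is smooth and that $(Y,q)$ satisfies one of the conditions of Theorem~\ref{thm:ML}. Then pull-back of cycles in good position induces a map
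\[
f^*:\TCH^q(Y,n;m)\to\TCH^q(X,n;m).
\]
If $g:Y\to Y'$ also satisfies these hypotheses, then $(gf)^*=f^*g^*$.
\end{cor}

\begin{proof}
Let $\sW'$ be a finite collection of irreducible locally closed subsets of $X$, with $X\in\sW'$. Let $\sW$ be a partition of $Y$ into irreducible locally closed subsets, over each of which every $W'\in\sW'$ has fibers of constant dimension or is empty.

If $Z\in\un\TZ^q_\sW(Y,n;m)$, then $f^{-1}|Z|$ meets each $W'\times F$ in dimension at most $\dim W'+\dim F-q$. It has modulus by Lemma~\ref{lem:mod}. So intersection with the graph of $f$, which is a regular embedding, gives a chain map $\TZ^q_\sW(Y,\bullet;m)\to\TZ^q_{\sW'}(X,\bullet;m)$. These maps are compatible with enlarging $\sW$ and with composition \cite[\S8.1]{F}. Now apply Theorem~\ref{thm:ML}.
\end{proof}

\section{Examples and remarks}\label{sec:examples}

The examples below involve only cycles on $X\times B_1$ and $X\times B_2$. In these degrees the modulus conditions of \cite{KP1} all coincide.

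\subsection{A trace invariant}
Let $Q$ be a projective variety over an arbitrary field $K$, let $L$ be a line bundle on $Q$, and let $s\ge0$. A closed subvariety $Z\subset Q\times\G_m$ of dimension $s$ with modulus lies over a closed point $p\in\G_m$, since its image in $\A^1$ is closed and misses $0$. Put
\[
\tau_L(Z)=(L^s\cdot Z)\,\Tr_{K(p)/K}(1/t)\in K,
\]
where the intersection number is computed over $K(p)$. We extend $\tau_L$ linearly. It is compatible with extension of the base field. For $Q=\Spec K$ it is the simplest of the invariants used in \cite{BE,R}.

\begin{lem}\label{lem:trace}
The map $\tau_L$ vanishes on boundaries of admissible cycles.
\end{lem}

\begin{proof}
Let $Z'\subset Q\times B_2$ be irreducible and admissible of dimension $s+1$. Its image $V\subset B_2$ is closed, has modulus, and lies in neither face $\{y=\epsilon\}$. If $V$ is a point, then $\partial Z'=0$. Otherwise $V$ is a curve, and $c_1(L)^s\cap[Z']$ pushes forward to a multiple $j[V]$. Intersecting with the faces gives $\tau_L(\partial Z')=j\,\tau(\partial V)$, where $\tau$ is the invariant for $\Spec K$.

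The closure of $V$ in $\A^1\times\square$ misses $\{t=0\}$. So $V$ has an equation $1+a_1(y)t+a_2(y)t^2+\cdots=0$. The sum of the reciprocal roots in $t$ is $-a_1(y)$. By the modulus condition, each reciprocal root has a pole of order at most $1/(m+1)<1$ at $y=\infty$. Hence $a_1$ is constant, and $\tau(\partial V)=\pm(a_1(1)-a_1(0))=0$.
\end{proof}

\subsection{Sharpness of the range}

\begin{thm}\label{thm:fail}
Let $2\le q\le d-1$. Let $\lambda\subset\P^d$ be a line and $\infty\in\lambda(k)$. Let $X$ be the blow-up of $\P^d\setminus\{\infty\}$ along $\lambda\setminus\{\infty\}$, with exceptional divisor $W$. Then the cokernel of
\[
\TCH^q_{\{W\}}(X,1;m)\to\TCH^q(X,1;m)
\]
is not finitely generated.
\end{thm}

\begin{proof}
Put $s=d-q$, so that $1\le s\le d-2$. Write $\lambda\setminus\{\infty\}=\Spec k[\gamma]$ and $K=k(\gamma)$. Then $W\cong\Spec k[\gamma]\times\P^{d-2}$. We define a homomorphism
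\[
\rho:\TZ^q(X,1;m)\to K/k
\]
on irreducible cycles $Z$ as follows. If $Z\subset W\times\G_m$, put $\rho(Z)=\tau_{\sO(1)}(Z_K)$, where $Z_K\subset\P^{d-2}_K\times\G_m$ is the generic fiber over $\Spec k[\gamma]$. Otherwise put $\rho(Z)=0$.

Clearly $\rho$ vanishes on $\TZ^q_{\{W\}}(X,1;m)$. It also vanishes on cycles lying over finitely many closed points of $\G_{m,k}$, because the traces then belong to $k$.

We claim that $\rho(\partial Z')=0$ for every irreducible admissible $Z'\subset X\times B_2$. If $Z'\subset W\times B_2$, this is Lemma~\ref{lem:trace}. Otherwise let $Z''$ be the closure of the image of $Z'$ in $\P^d\times\A^1\times\square$. It has dimension $s+2$. Since $Z'$ has modulus and $X\to\P^d\setminus\{\infty\}$ is proper, the fibers of $Z''$ over $\{0\}\times\square$ are contained in $\{\infty\}$.

If $Z''\to\A^1\times\square$ were dominant, it would be surjective with all fibers of dimension at least $s\ge1$. So it is not dominant. Thus $Z'$ lies over a curve or a point of $B_2$ which is contained in neither face $\{y=\epsilon\}$. Then $\partial Z'$ lies over finitely many points of $\G_m$, and the claim follows.

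So $\rho$ factors through the cokernel. For nonconstant $g\in k[\gamma]$ and a linear subspace $\P^s\subset\P^{d-2}$, the cycle
\[
Z_g=\{t\,g(\gamma)=1\}\times\P^s\subset W\times\G_m
\]
is admissible of codimension $q$ in $X\times\G_m$, and $\rho(Z_g)=g$. Hence the image of $\rho$ contains $k[\gamma]/k$.
\end{proof}

\subsection{A variety projective over the affine plane}

\begin{thm}\label{thm:fail2}
Suppose that $k$ has characteristic two. Let $X\subset\P^3\times\Spec k[a,b]$ be the quadric bundle
\[
x_0x_1=x_2^2+ax_2x_3+bx_3^2,
\]
and let $W\subset X$ be the curve $\{a=x_0=x_1=0\}$. Then $X$ is smooth, and the map $\TCH^2_{\{W\}}(X,1;m)\to\TCH^2(X,1;m)$ is not surjective.
\end{thm}

\begin{proof}
The derivatives of the equation with respect to $x_0,x_1,b$ are $x_1,x_0,x_3^2$. They have no common zero on $X$, so $X$ is smooth.

Put $K=k(a,b)$ and $K'=K(\theta)$, where $\theta^2+a\theta+b=0$. The integral closure of $R=k[a,b]_{(a)}$ in $K'$ is the discrete valuation ring
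\[
R'=k[a,\theta]_{(a)}=R\oplus R\theta .
\]
In particular $\theta\notin R+aR'$.

The quadric $X_{K'}$ contains the conjugate lines
\[
\lambda=\{x_0=0,\ x_2=\theta x_3\},\qquad\lambda'=\{x_0=0,\ x_2=(\theta+a)x_3\}.
\]
They belong to different rulings, and $\lambda+\lambda'$ is a hyperplane section. By Lemma~\ref{lem:trace}, the formula $\rho(Z)=\tau_{\sO(\lambda')}(Z_{K'})$ defines a homomorphism $\TCH^2(X,1;m)\to K'$.

Consider the admissible cycle
\[
Z_0=\{x_0=0,\ x_3=tx_2,\ 1+at+bt^2=0\}.
\]
Over $K'$ it becomes $\lambda\times\{1/\theta\}+\lambda'\times\{1/(\theta+a)\}$, so $\rho(Z_0)=\theta$. It is therefore enough to show that $\rho(Z)\in R+aR'$ whenever $Z$ is irreducible and admissible and $Z\cap(W\times\G_m)$ is finite.

We may assume $Z_K\ne\emptyset$. Then $Z_K$ is a curve $Y$ on the quadric over a finite extension $K(u)$, where $u=1/t$. The image of $Z$ in $\A^2\times\A^1$ is closed and misses $\{t=0\}$, so $u$ is integral over $k[a,b]$. Let $Y_\iota$ be the base change of $Y$ along a $K$-embedding $\iota:K(u)\to\ov K$. Then
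\[
\rho(Z)=[K(u):K]_{\rm insep}\sum_\iota(\lambda'\cdot Y_\iota)\,\iota(u).
\]
The unordered pair $\{\lambda\cdot Y_\iota,\lambda'\cdot Y_\iota\}$ is independent of $\iota$, and its sum is $\deg Y$. If $\deg Y$ is even, then all the numbers $\lambda'\cdot Y_\iota$ have the same parity. So $\rho(Z)$ is $0$ or $\Tr_{K(u)/K}(u)$, and it lies in $R$.

Suppose that $\deg Y$ is odd. Extend the valuation of $R'$ to a valuation $v$ of $\ov K$. The curve $Y_\iota$ specializes to an effective cycle of odd degree on the cone $x_0x_1=(x_2+\sqrt b\,x_3)^2$. A curve that misses the vertex has even degree, as one sees by projecting it from the vertex onto a conic. So this cycle passes through the vertex, which lies over the generic point of $W$.

If $v(\iota(u))=0$, then $t$ specializes to a point of $\G_m$. In that case $Z\cap(W\times\G_m)$ dominates $W$, contrary to the assumption. Hence $v(\iota(u))>0$ for all $\iota$, and $\rho(Z)\in aR'$.
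\end{proof}

Here the fibers have dimension $2=q$. So the strict inequality in Theorem~\ref{thm:ML}(3) cannot be weakened in general. The example depends on the inseparable residue field extension of $R'/R$, and we do not know the answer to the following.

\begin{ques}
Let $k$ have characteristic zero, and let $X$ be smooth and projective over an affine scheme. Does the moving lemma hold on $X$ in every codimension?
\end{ques}

\end{document}
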